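# Single-point determination of a smooth potential and nonlinearity from one Navier input on an arbitrary boundary patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Li, Liu and Zhang proved that the flux at one boundary point determines real-analytic $q$ and $F$ in $\Delta^2u+qu=F(x,u)$, when both Navier data range over the whole boundary. We remove the analyticity, and we use only one of the two Navier data, supported in an arbitrarily small boundary patch on which $F$ is not flat. The result holds in every dimension $n\ge2$. The main new tool is the completeness of products of solutions with boundary data in an arbitrary patch, for arbitrary smooth potentials.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. Let $\Gamma\subset\partial\Omega$ be nonempty and open, let $x_0\in\partial\Omega$ be any point, and let $I\ni0$ be an open interval.

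A real potential $V$ is *admissible* if $V\in L^\infty(\Omega)\cap C^\infty(\Omega\cup\Gamma)$ and the homogeneous Navier problem for $\Delta^2+V$ has only the zero solution. A pair $(q,F)$ is *admissible* if $q$ is admissible, $F\in C^\infty(\overline\Omega\times I;\mathbb R)$, and $F(x,0)=\partial_uF(x,0)=0$. For small $H$, the problem
$$\Delta^2u+qu=F(x,u)\ \text{ in }\Omega,\qquad (u,\Delta u)|_{\partial\Omega}=H$$
has a unique small solution $u_H$. The measurement is the number
$$\Lambda_{q,F}(H)=\partial_\nu u_H(x_0).$$

### Previous results

Salo and Tzou [ST] recovered $a$ in $\Delta u+au^m=0$ from single-point measurements. There the linear part is known.

For an unknown linear part, the best result I know is [FLLZ, Theorem 1.1]. It shows that $\Lambda_{q,F}$ determines $(q,F)$ under the following hypotheses, imposed on both pairs being compared:

- $q$ is real analytic in $\Omega$ and across $\overline\Gamma$, and $F$ is real analytic in $(x,u)$ near $\overline\Omega\times I$;
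- the first nonzero Taylor coefficient of $F$ in $u$ does not vanish identically on $\Gamma$;
- both components of $H$ vary on all of $\partial\Omega$.

The nonanalytic results of [FLLZ] require $q$ to be known or to lie in a finite-dimensional class. Section 9.2 of that paper leaves open the case of unrestricted smooth coefficients, and also the case of one input component on an arbitrary patch.

Completeness of products of solutions with data in an arbitrary patch was proved for $\Delta$ in [DKSU]; see [AJS] for $\Delta^2$. Building on [SU], Busch, Liimatainen and Uhlmann [BLU] extended it to second-order operators with analytic coefficients and an analytic patch.

Uniqueness for linear equations from an arbitrary patch is known in the plane [IUY, IY]. A local result in dimension three is in [UW], and uniqueness for smooth metrics was announced in [OAI]. As noted in [BLU], the method of [OAI] does not appear to give completeness. For $\Delta^2+V$ with $n\ge3$, the partial data result of [KLU] restricts the geometry of the measurement sets.

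### New results

Put $X_0=C_c^\infty(\Gamma;\mathbb R)\times\{0\}$ and $X_1=\{0\}\times C_c^\infty(\Gamma;\mathbb R)$.

**Theorem A.** *Let $(q_1,F_1)$ and $(q_2,F_2)$ be admissible, and assume*

**(N)** *some derivative $\partial_x^\alpha\partial_u^kF_1(y_0,0)$ is nonzero at some $y_0\in\Gamma$.*

*Let $X$ be any one of $X_0$, $X_1$, $X_0+X_1$. Suppose that $\Lambda_{q_1,F_1}(H)=\Lambda_{q_2,F_2}(H)$ for all $H\in X$ of sufficiently small $C^4$ norm. Then:*

1. *$q_1=q_2$ in $\Omega$.*
2. *For every sufficiently small $H\in X$, the two solutions coincide, and $F_1=F_2$ on their common graph.*
3. *$F_1=F_2$ near $\Omega'\times\{0\}$ for a dense open set $\Omega'\subset\Omega$. In particular, $\partial_u^kF_1(\cdot,0)=\partial_u^kF_2(\cdot,0)$ in $\Omega$ for all $k$. If the $F_j$ are analytic in $u$ alone, then $F_1=F_2$ on $\Omega\times I$.*

Theorem A contains [FLLZ, Theorem 1.1] and answers both questions above under (N). Condition (N) concerns only $F_1$, and it allows vanishing of any finite order on $\partial\Omega$.

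Condition (N) cannot simply be dropped, since uniqueness fails for smooth potentials when $F_1=F_2=0$ [FLLZ, Proposition 7.1]. For analytic $F_1$, it says exactly that $F_1\not\equiv0$. Conclusion 2 is optimal, because the data do not depend on the values of $F$ off these graphs. I do not treat nonlinearities that are flat at every point of $\Gamma\times\{0\}$.

**Theorem B.** *Let $d\in\{1,2\}$, let $V_1,V_2\in L^\infty(\Omega)\cap C^\infty(\Omega\cup\Gamma)$ be real, and let $f\in L^\infty(\Omega)$. Suppose that*
$$\int_\Omega f\,v_1v_2\,dx=0$$
*for all solutions $v_j\in H^{2d}(\Omega)$ of $(\Delta^d+V_j)v_j=0$ whose traces $\Delta^lv_j|_{\partial\Omega}$, $0\le l<d$, lie in $C_c^\infty(\Gamma)$. Then $f=0$.*

### Method and standard facts

Theorem B is proved in Sections 2–3. We use Faddeev's exponential solutions and their $\bar\partial$-equation, due to Beals–Coifman and Nachman–Ablowitz [BC, NA]. That equation couples only frequencies with the same real part. The new step is a maximum principle with a weight depending only on real parts. The Kelvin transform and the passage from local to global follow the plan of [DKSU].

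Theorem A is proved in Sections 4–5. The adjoint function, the boundary-layer solutions and the use of two boundary modes come from [FLLZ]. Following Isakov [I], we linearize at all small solutions. The nonlinearity then supplies both the missing observations and the missing input.

We use two standard facts.

**(E)** For admissible $V$, the Navier problem for $\Delta^2+V$ is uniquely solvable in $W^{4,p}(\Omega)$ for $1<p<\infty$. Local elliptic estimates of all orders hold in $\Omega$ and up to $\Gamma$. See [ADN] and [FLLZ, §§2–3].

**(U)** Let $D$ be bounded, open and connected, and let $V\in L^\infty(D)$. Let $D'\subset D$ be nonempty and open, and let $D''\Subset D$. There are $C>0$ and $\theta\in(0,1)$ such that every $z\in H^{2d}(D)$ vanishing on $D'$ satisfies
$$\|z\|_{L^2(D'')}\le C\|(\Delta^d+V)z\|_{L^2(D)}^{\theta}\|z\|_{H^{2d}(D)}^{1-\theta}.$$

For $d=1$, (U) is the usual propagation of smallness [LLR]. For $d=2$, apply the same Carleman estimate for $\Delta$ to both components of $(z,\Delta z)$; the bounded coupling terms are absorbed. In particular, unique continuation holds.

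The dot product on $\mathbb C^n$ is bilinear. The symbol $|\cdot|$ denotes the Hermitian norm of a vector or the operator norm of a matrix.

## 2. A maximum principle on the null cone

### 2.1 Exponential solutions

If $\zeta\cdot\zeta=0$, put $r=|\operatorname{Re}\zeta|=|\zeta|/\sqrt2$. Let $\mathcal Z$ be the set of such $\zeta$ with $r>1/10$. Define
$$p_\zeta(\xi)=(\zeta+i\xi)\cdot(\zeta+i\xi),\qquad \xi\in\mathbb R^n.$$
Its zero set $\mathbb S_\zeta$ is a sphere of radius $r$ and codimension two. Let $d\sigma$ be its surface measure, which is counting measure if $n=2$. For $\xi\in\mathbb S_\zeta$ we have $\zeta+i\xi\in\mathcal Z$.

Let $\mathcal B\subset C_b^3(\mathbb R^n)$ be the Banach space of $d\times d$ matrix functions $m(x)=\int e^{ix\cdot\xi}d\mu(\xi)$, with norm $\int\langle\xi\rangle^3d|\mu|$.

**Lemma 1.** *Let $Q\in C_c^\infty(\{|x|<2\})$ be a $d\times d$ matrix with sufficiently small $C^{n+4}$ norm. For $\zeta\in\mathcal Z$ there are smooth solutions $\psi(x,\zeta)=e^{\zeta\cdot x}m_\zeta(x)$ of $\Delta\psi=Q\psi$ with $\|m_\zeta-\mathrm{Id}\|_{\mathcal B}\le1/10$. They are $C^1$ in $\zeta$. Along any holomorphic curve $\zeta(z)$ in $\mathcal Z$,*
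$$\partial_{\bar z}\psi(x,\zeta)=\int_{\mathbb S_\zeta}\psi(x,\zeta+i\xi)M(z,\xi)\,d\sigma(\xi),\qquad \int_{\mathbb S_\zeta}|M|\,d\sigma\le \frac{C|\zeta'(z)|}{r^2}.\tag{1}$$

*Proof.* Write $\xi+\operatorname{Im}\zeta=\xi^\perp+t\operatorname{Re}\zeta/r$ with $\xi^\perp\perp\operatorname{Re}\zeta$. Then
$$p_\zeta=(r+it-|\xi^\perp|)(r+it+|\xi^\perp|),$$
so $|p_\zeta|\ge r\operatorname{dist}(\xi,\mathbb S_\zeta)$. Hence the measures $d\xi/|p_\zeta|$ and $d\sigma$ have uniformly bounded mass on unit balls. Set
$$T_\zeta m(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\,\frac{\widehat{Qm}(\xi)}{p_\zeta(\xi)}\,d\xi ,$$
so that $(\Delta+2\zeta\cdot\nabla)T_\zeta m=Qm$. For $m\in\mathcal B$,
$$\langle\xi\rangle^3|\widehat{Qm}(\xi)|\le C\|Q\|_{C^{n+4}}\int\langle\xi-\xi'\rangle^{-n-1}\langle\xi'\rangle^3d|\mu|(\xi').\tag{2}$$
Thus $\|T_\zeta\|_{\mathcal B\to\mathcal B}\le1/11$ for small $Q$. We take $m_\zeta=(1-T_\zeta)^{-1}\mathrm{Id}$.

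The operator $T_\zeta$ maps $C^\infty(\mathbb R^n)$ into $\mathcal B$. By interior elliptic estimates, $1-T_\zeta$ is therefore invertible on $C^\infty(\mathbb R^n)$, and the inverses are equicontinuous locally in $\zeta$.

Locally we can write $\zeta=rO(e_1+ie_2)$, with $O$ orthogonal and smooth in $\zeta$. The substitution $\xi\mapsto rO\xi$ removes $\zeta$ from the singular denominator. So $T_\zeta$ is a smooth family of operators on $C^\infty(\mathbb R^n)$. The resolvent identity now shows that $m_\zeta$ is $C^1$ in $\zeta$, and that
$$(1-T_\zeta)\partial_{\bar z}m_\zeta=(\partial_{\bar z}T_\zeta)m_\zeta .$$

To compute the right side, approximate $1/p$ by $\bar p/(|p|^2+\epsilon)$. Since $p=p_{\zeta(z)}(\xi)$ is holomorphic in $z$, the $\bar z$-derivative of this approximation is
$$\overline{2i\zeta'\cdot\xi}\;\epsilon(|p|^2+\epsilon)^{-2}.$$
On $\mathbb S_\zeta$, the gradients of $\operatorname{Re}p$ and $\operatorname{Im}p$ are orthogonal and have length $2r$. The coarea formula gives, in the limit $\epsilon\to0$,
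$$(\partial_{\bar z}T_\zeta)m_\zeta=\int_{\mathbb S_\zeta}e^{ix\cdot\xi}M\,d\sigma,\qquad M=\frac{\pi\,\overline{2i\zeta'\cdot\xi}}{4r^2(2\pi)^n}\,\widehat{Qm_\zeta}(\xi).$$
The bound on $M$ follows from (2).

For $\xi\in\mathbb S_\zeta$ we have $p_\zeta(\xi+\cdot)=p_{\zeta+i\xi}$. Hence $(1-T_\zeta)^{-1}(e^{ix\cdot\xi}\mathrm{Id})=e^{ix\cdot\xi}m_{\zeta+i\xi}$. This proves (1). ∎

### 2.2 A weight and a family of discs

Let $\mathcal M$ be the set of pairs $(\zeta_1,\zeta_2)$ of nonzero null vectors such that $k=\zeta_1+\zeta_2$ satisfies $\operatorname{Re}k=\lambda e_n$ with $\lambda>0$. On $\mathcal M$ put
$$r_j=|\operatorname{Re}\zeta_j|,\qquad R=r_1+r_2,\qquad s=\sqrt{\lambda/R}.$$
The triangle inequality gives $0<s\le1$ and $r_j\ge(R-\lambda)/2$. Our weight is
$$w=\lambda\,(e^{Ks}-\epsilon\log R).$$
It depends only on $\operatorname{Re}\zeta_1$ and $\operatorname{Re}\zeta_2$.

**Lemma 2.** *Fix $0<s_1<1$. There are positive constants $K,\epsilon_1,\rho,c,C$ such that the following holds for $0<\epsilon\le\epsilon_1$. Every point of $\mathcal M$ with $s\le s_1$ is the centre of a holomorphic disc $(\zeta_1(z),\zeta_2(z))\in\mathcal M$, $|z|\le\rho$, on which*
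$$|\zeta_j'|\le CR_0,\qquad r_j\ge cR_0,\qquad w\ge\operatorname{Re}h+c\lambda_0s_0|z|^2.\tag{3}$$
*Here the subscript $0$ denotes values at the centre, and $h$ is a holomorphic function with $h(0)=w_0$.*

*Proof.* On any holomorphic disc in $\mathcal M$, the function $\lambda=\operatorname{Re}k_n$ is harmonic. In this proof $\Delta$ and $\nabla$ act in $z$, and $O(\cdot)$ is a uniform bound in $C^3$.

We will construct discs of a fixed radius that satisfy the first two bounds of (3) and
$$\lambda=O(\lambda_0),\qquad s=O(s_0),\qquad \lambda\log R=\text{harmonic}+O(\lambda_0s_0),\tag{4}$$
$$\Delta(\lambda s)+K\lambda|\nabla s|^2\ge c\lambda_0s_0\quad\text{at }z=0.\tag{5}$$

This suffices. By (4), $w$ is a harmonic function plus a function $w^\flat=O(\lambda_0s_0)$. Moreover,
$$\Delta(\lambda e^{Ks})=Ke^{Ks}\big(\Delta(\lambda s)+K\lambda|\nabla s|^2\big),$$
so $\Delta w(0)\ge c'\lambda_0s_0$ for small $\epsilon_1$. The second-order Taylor polynomial of $w^\flat$ is the real part of a holomorphic polynomial plus $\frac14\Delta w(0)|z|^2$. The remainder is at most $C\lambda_0s_0|z|^3$. Thus (3) holds for a small fixed $\rho$.

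Let $s_*>0$ be a small constant. In Cases 1 and 2, the symbols $k,\zeta_j$ without an argument denote values at the centre. In these cases we bound holomorphic functions on $|z|\le1$ and use Cauchy's estimates on $|z|\le1/2$.

**Case 1: $s_0\le s_*$ and $|k|\ge s_0R_0$.** Then $\lambda_0\le s_0|k|$, and $|k\cdot k|\ge|k|^2-2\lambda_0^2\ge|k|^2/2$. Put
$$k(z)=k+z\lambda_0e_n,\qquad \varrho(z)=\Big(\frac{k(z)\cdot k(z)}{k\cdot k}\Big)^{1/2}=1+O(s_0).$$
Write $\mathsf R_v x=x-2(x\cdot v)v/(v\cdot v)$ for the complex reflection along $v$, and define
$$g(z)=\varrho(z)\,\mathsf R_{k+k(z)/\varrho(z)}\,\mathsf R_k .$$
This map preserves null vectors and sends $k$ to $k(z)$. Also $g(0)=\mathrm{Id}$ and $g=\mathrm{Id}+O(s_0)$.

Take $\zeta_j(z)=g(z)\zeta_j$. Then $\lambda=\lambda_0(1+\operatorname{Re}z)$ and $R=R_0(1+O(s_0))$, which gives (4). Furthermore,
$$\lambda s=\lambda_0s_0\big((1+\operatorname{Re}z)^{3/2}+O(s_0)\big).$$
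For small $s_*$ this gives (5) for every $K\ge0$.

**Case 2: $s_0\le s_*$ and $|k|\le s_0R_0$.** Put $\theta=(\zeta_1-\zeta_2)/2$. Then $\theta\cdot k=0$, $\theta\cdot\theta=-k\cdot k/4$, and $|\theta|\ge R_0/2$. Define
$$\mu=\frac{(k\cdot k)\bar\theta-(k\cdot\bar\theta)k}{|\theta|^2},\qquad \kappa=\frac{(k\cdot k)(\bar\theta\cdot\bar\theta)-(k\cdot\bar\theta)^2}{|\theta|^4}.$$
Direct calculation gives
$$\mu\cdot k=0,\qquad \mu\cdot\theta=k\cdot k,\qquad \mu\cdot\mu=\kappa\,k\cdot k,\qquad |\mu|\le Cs_0^2R_0,\qquad |\kappa|\le Cs_0^2.$$
As $\kappa$ is small, the equation $\kappa\phi^2+2e^z\phi=(e^{2z}-1)/4$ has a uniformly bounded holomorphic root $\phi(z)$ with $\phi(0)=0$. The vector $\theta(z)=e^z\theta+\phi(z)\mu$ satisfies $\theta(z)\cdot k=0$ and $\theta(z)\cdot\theta(z)=-k\cdot k/4$.

Take $\zeta_{1,2}(z)=k/2\pm\theta(z)$. These vectors are null, their sum is $k$, and $\zeta_j(z)=e^z\zeta_j+O(s_0R_0)$. Thus $\lambda=\lambda_0$ and $R=R_0e^{\operatorname{Re}z}(1+O(s_0))$, which gives (4). Furthermore,
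$$\lambda s=\lambda_0s_0\big(e^{-\operatorname{Re}z/2}+O(s_0)\big).$$
For small $s_*$ this gives (5) for every $K\ge0$. Now fix $s_*$.

**Case 3: $s_*\le s_0\le s_1$.** Conditions (4) and (5) are invariant under dilation. So we may take $R_0=1$, and the centres then form a compact set.

Consider the holomorphic map
$$(\zeta_1,\zeta_2)\mapsto(\zeta_1\cdot\zeta_1,\ \zeta_2\cdot\zeta_2,\ k_1,\dots,k_{n-1}).$$
It is a submersion at points of $\mathcal M$. Indeed, a nontrivial relation between the differentials of its components would force $\zeta_{1,n}=\zeta_{2,n}=0$, contrary to $\lambda>0$. Its fibres through points of $\mathcal M$ lie locally in $\mathcal M$.

We claim that $s$ has no critical point on a fibre where $s<1$. Put $\omega_j=\zeta_j/r_j$, so that $|\omega_j|^2=2$ and $dr_j=\frac12\operatorname{Re}(\bar\omega_j\cdot d\zeta_j)$. At a critical point, $dR=s^{-2}d\lambda$ on the tangent space of the fibre. That space is complex, so $\sum_j(\bar\omega_j-2s^{-2}e_n)\cdot d\zeta_j$ vanishes on it. By Lagrange multipliers, there are $\mu_j\in\mathbb C$ and $y\in\mathbb C^n$ with
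$$y=\bar\omega_1+\mu_1\omega_1=\bar\omega_2+\mu_2\omega_2,\qquad y_n=2s^{-2}.$$
Since $y\cdot y=4\mu_j$, we have $\mu_1=\mu_2$. Therefore $\overline{\omega_1-\omega_2}=-\mu_1(\omega_1-\omega_2)$. Now $\omega_1\ne\omega_2$ because $R>\lambda$, so $|\mu_1|=1$. It follows that $|y|^2=2+2|\mu_1|^2=4$. This contradicts $y_n>2$ and proves the claim.

Near each centre we can thus choose a holomorphic vector field tangent to the fibres along which $ds\neq0$. Its complex flow gives discs. By compactness, these have a uniform radius, uniform $C^3$ bounds, and $|\nabla s(0)|\ge c$. So (4) holds, and (5) holds once $K$ is large. ∎

### 2.3 The local vanishing theorem

**Proposition 3.** *Let $\psi_1,\psi_2$ be given by Lemma 1 for $Q_1,Q_2$. Let $\mathbf f$ be an integrable matrix function supported in $\{|x|\le1,\ x_n\le0\}$. On $\mathcal M'=\mathcal M\cap\mathcal Z^2$ put*
$$S(\zeta_1,\zeta_2)=\int\psi_1(x,\zeta_1)^T\,\mathbf f(x)\,\psi_2(x,\zeta_2)\,dx .$$
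*Suppose that, for some $0<s_1<1$ and $c_0>0$, we have $|S|\le Ce^{-c_0\lambda}$ wherever $s\ge s_1$. Then $\mathbf f=0$ near $\{x_n=0\}$.*

*Proof.* **Step 1: the decay spreads to all of $\mathcal M'$.** Take $K$ from Lemma 2 and put $\vartheta=c_0e^{-K}$. The function $S$ is bounded, because $x_n\le0$ on $\operatorname{supp}\mathbf f$. Also $w\le0$ when $R\ge R_\epsilon:=\exp(e^K/\epsilon)$. Hence
$$N_\epsilon=\sup_{\mathcal M'}e^{\vartheta w}|S|<\infty .$$

Let $\lambda_*$ be a large constant, independent of $\epsilon$. We have $\vartheta w\le c_0\lambda+C$. So at points where $s\ge s_1$, or $\lambda\le\lambda_*$, or $R\ge R_\epsilon$, we have $e^{\vartheta w}|S|\le C_0$ with $C_0$ independent of $\epsilon$.

At any other point, use the disc of Lemma 2. It lies in $\mathcal M'$ if $\lambda_*$ is large. By (1), $\partial_{\bar z}S$ is an integral of values of $S$ at points of $\mathcal M'$ with the same real parts, hence with the same value of $w$. By (3), the kernel has total mass at most $C/R_0$. Thus, on the disc,
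$$|\partial_{\bar z}S|\le CR_0^{-1}N_\epsilon e^{-\vartheta w}.$$
The Cauchy–Pompeiu formula for $e^{\vartheta h}S$ now gives
$$e^{\vartheta w_0}|S(0)|\le N_\epsilon\Big(e^{-c\vartheta\rho^2\lambda_0s_0}+\frac C{R_0}\Big).$$

We have $\lambda_0s_0\ge\lambda_*^2/R_0$ and $R_0\ge\lambda_*$. Also $e^{-x}\le1-\frac12\min(x,1)$ for $x\ge0$. For large $\lambda_*$, the bracket is therefore at most $1-1/R_0\le1-1/R_\epsilon$. Hence
$$N_\epsilon\le\max\{C_0,\ (1-1/R_\epsilon)N_\epsilon\},$$
and so $N_\epsilon\le C_0$. Letting $\epsilon\to0$, we obtain
$$|S|\le C_0e^{-\vartheta\lambda}\quad\text{on }\mathcal M'.\tag{6}$$

**Step 2: inversion.** For $\lambda\ge1$ put
$$E_\lambda(\xi)=\int\mathbf f\,e^{\lambda x_n+ix\cdot\xi}dx .$$
Call $\xi$ *good* if $\lambda e_n+i\xi=\zeta_1+\zeta_2$ for some $\zeta_1,\zeta_2\in\mathcal Z$.

If $n\ge3$, every $\xi$ is good. Indeed, for $k=\lambda e_n+i\xi$ the set $\{\theta:\theta\cdot k=0,\ \theta\cdot\theta=-k\cdot k/4\}$ is unbounded, and we take $\zeta_{1,2}=k/2\pm\theta$.

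If $n=2$, decompose $k$ along $(1,\pm i)$. Then $r_{1,2}=|\xi\mp\lambda e_1|/2$. So every point is within distance $1/4$ of a good one.

Let $\xi$ be good, and let $\mu_j$ be the measure representing the amplitude of $\psi_j(\cdot,\zeta_j)$. Then
$$S=\iint d\mu_1(\xi')^T\,E_\lambda(\xi+\xi'+\xi'')\,d\mu_2(\xi'').$$
By Lemma 1, $|S-E_\lambda(\xi)|\le0.21\|E_\lambda\|_\infty$.

Since $\mathbf f$ is supported in the unit ball, Bernstein's inequality shows that $E_\lambda$ is Lipschitz with constant $\|E_\lambda\|_\infty$. Together with (6), this gives
$$\|E_\lambda\|_\infty\le C_0e^{-\vartheta\lambda}+(0.21+0.25)\|E_\lambda\|_\infty .$$
Thus $\|E_\lambda\|_\infty\le2C_0e^{-\vartheta\lambda}$. For $\phi\in C_c^\infty(\{x_n>-\vartheta/2\})$, Fourier inversion gives
$$\Big|\int\mathbf f\phi\Big|\le\|E_\lambda\|_\infty\big\|\widehat{e^{-\lambda x_n}\phi}\big\|_{L^1}\le C_\phi\lambda^{n+1}e^{-\vartheta\lambda/2}.$$
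Let $\lambda\to\infty$. ∎

## 3. Proof of Theorem B

**Step 1: an enlarged domain.** Push a small part of $\Gamma$ outwards. This gives a smooth domain $\widetilde\Omega\supset\Omega$ with $\partial\Omega\cap\widetilde\Omega\Subset\Gamma$. Choose a ball $B_0\Subset\widetilde\Omega\setminus\overline\Omega$.

Extend $f$ by zero. Extend $V_j$ smoothly as a real function, and then add $i\phi$, where $0\le\phi\in C_c^\infty(B_0)$ and $\phi\not\equiv0$. Write $L_j=\Delta^d+V_j$ on $\widetilde\Omega$, with the boundary conditions $\Delta^lu=0$ for $0\le l<d$.

If $L_ju=0$, the imaginary part of $\int\bar uL_ju$ gives $\int\phi|u|^2=0$. So $u=0$ by (U). By the Fredholm alternative, $L_j$ has an inverse $G_j:L^2\to H^{2d}$. It is symmetric for the bilinear pairing.

Let $W$ be the component of $\widetilde\Omega\setminus\operatorname{supp}f$ containing $B_0$. For $h\in L^2(B_0)$, the function $G_jh|_\Omega$ is one of the solutions in Theorem B. Hence
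$$\int f\,G_1h_1\,G_2h_2=0\tag{7}$$
for $h_1,h_2\in L^2(B_0)$.

Thus $G_1(fG_2h_2)$ vanishes on $B_0$. It solves the homogeneous equation in $W$, so it vanishes on $W$. This extends (7) to $h_1\in L^2(W)$. Repeating the argument in the other variable extends (7) to all $h_1,h_2\in L^2(W)$. Equivalently,
$$G_i(fG_jh)=0\ \text{ on }W\qquad\text{for }h\in L^2(W),\ \{i,j\}=\{1,2\}.\tag{8}$$

Suppose $f\ne0$. Then $W\ne\widetilde\Omega$, so there are an open ball $B\subset W$ and a point $p\in\partial B\cap\operatorname{supp}f\cap\widetilde\Omega$. We will show that $f=0$ near $p$, which is a contradiction.

**Step 2: a conformal chart.** Let $\iota$ be the inversion in $\partial B$. Let $O$ be an orthogonal map taking $e_n$ to the outer normal of $B$ at $p$. For small $\eta>0$ put $\Phi(x)=\iota(p+\eta Ox)$ on $|x|\le2$. For some $c_1>0$,
$$\Phi(x)\notin B\iff x_n\le-c_1|x|^2.\tag{9}$$

The equation $L_ju=0$ is equivalent to a system $\Delta U=\mathcal Q_jU$. For $d=1$, take $U=u$ and $\mathcal Q_j=-V_j$. For $d=2$, take
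$$U=\begin{pmatrix}u\\ \Delta u\end{pmatrix},\qquad \mathcal Q_j=\begin{pmatrix}0&1\\-V_j&0\end{pmatrix}.$$

Let $J=|\det D\Phi|^{1/n}$. The Kelvin transform $U\mapsto J^{(n-2)/2}U\circ\Phi$ turns this into the system with potential $J^2\mathcal Q_j\circ\Phi$. That potential is $O(\eta^2)$ in $C^{n+4}$. Multiply it by a fixed cutoff, supported in $|x|<2$ and equal to one near $|x|\le1$, and call the result $Q_j$. Fix $\eta$ so small that Lemma 1 applies.

Put $D_1=\Phi(\{|x|<1\})$ and $D=\Phi(\{\frac14<|x|<1\})$. The set $D$ is connected and meets $B$. Choose $\chi\in C_c^\infty(D_1)$ equal to one on $\Phi(\{|x|\le\frac12\})$.

**Step 3: an estimate for local solutions.** Let $u_j$ solve $L_ju_j=0$ near $\overline{D_1}$. Put
$$E_j=\|u_j\|_{C^3(D_1\setminus B)},\qquad E_j'=\|u_j\|_{C^3(D\setminus B)}.$$
We claim that, for $\{i,j\}=\{1,2\}$,
$$\Big|\int\chi^2fu_1u_2\Big|\le C\,E_i\,E_j^{1-\theta}(E_j')^{\theta}.\tag{10}$$

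Split $[\Delta^d,\chi]u_j=h+h'$ into its parts in $B$ and outside $B$. Then $\chi u_j=G_jh+G_jh'$ and $\|h'\|_{L^2}\le CE_j'$. By (8), the function $z=G_i(fG_jh)$ vanishes on $B$. It satisfies
$$L_iz=f\chi u_j-fG_jh'.$$
Since $f=0$ on $B$, we get $\|z\|_{H^{2d}}\le CE_j$ and $\|L_iz\|_{L^2(D)}\le CE_j'$. By (U),
$$\|z\|_{L^2(\operatorname{supp}\nabla\chi)}\le CE_j^{1-\theta}(E_j')^\theta .$$
Finally, integration by parts gives
$$\int\chi^2fu_iu_j=\int z\,[\Delta^d,\chi]u_i+\int f\chi u_i\,G_jh'.$$
Both integrands on the right vanish on $B$. This proves (10).

**Step 4: conclusion.** Let $\mathbf f$ have $(1,1)$ entry $J^2(\chi^2f)\circ\Phi$, with all other entries zero. By (9), it is supported in $\{|x|\le1,\ x_n\le0\}$. Each entry of $S$ is an integral as in (10), with $u_j$ obtained from a column of $\psi_j$.

Suppose that $R\le(1+\delta)\lambda$, where $0<\delta\le1$. Then
$$|\operatorname{Re}\zeta_j-r_je_n|^2=2r_j(r_j-\operatorname{Re}\zeta_{j,n})\le2R(R-\lambda)\le4\delta\lambda^2 .$$
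Choose $j$ with $r_j\ge\lambda/2$. By (9),
$$E_1,E_2\le C(1+\lambda)^3e^{2\sqrt\delta\lambda},\qquad E_j'\le C(1+\lambda)^3e^{2\sqrt\delta\lambda-c_1\lambda/32}.$$
For small $\delta$, (10) gives $|S|\le Ce^{-c_0\lambda}$ wherever $s\ge(1+\delta)^{-1/2}$. By Proposition 3, $f=0$ near $p$. ∎

## 4. Linearization and boundary layers

### 4.1 Linearization

For admissible $V$, let $Ph$ solve $(\Delta^2+V)v=0$ with Navier data $h=(h^0,h^1)$. Let $G$ be the inverse of $\Delta^2+V$ on $\Omega$ with zero Navier data. Put
$$N_0=\partial_\nu\Delta,\qquad N_1=\partial_\nu .$$
Green's formula gives
$$\int_\Omega\phi\,Ph=\int_{\partial\Omega}\big(h^0N_0G\phi+h^1N_1G\phi\big).\tag{11}$$

Fix $p>n$ and put $\Gamma'=\Gamma\setminus\{x_0\}$. Define $\Psi=\Psi_V\in L^{p'}(\Omega)$ by
$$\int\Psi\phi=\partial_\nu(G\phi)(x_0),\qquad\phi\in L^p(\Omega).$$
Let $\varrho_m$ be an approximate identity at $x_0$ on $\partial\Omega$. By (11), $P(0,\varrho_m)\to\Psi$ weakly in $L^{p'}$. By (E), the convergence also holds in $C^\infty(\Omega\cup\Gamma')$. Thus $\Psi$ solves $(\Delta^2+V)\Psi=0$ and has zero Navier data on $\Gamma'$. Passing to the limit in Green's formula gives
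$$\partial_\nu(Ph)(x_0)=\int_{\Gamma'}\big(h^0N_0\Psi+h^1N_1\Psi\big),\qquad h\in C_c^\infty(\Gamma')^2.\tag{12}$$

By Hopf's lemma, the solution of $\Delta^2w=1$ with zero Navier data has $\partial_\nu w(x_0)\ne0$. Hence $\Psi\not\equiv0$. By extension by zero and (U), $\Psi$ does not vanish to infinite order on any open part of $\Gamma'$.

Now let $(q,F)$ be admissible. Let $\mathcal U\subset X$ be a small $C^4$ ball about zero, equipped with the $C^\infty(\partial\Omega)$ topology. For $H\in\mathcal U$ define
$$V=q-\partial_uF(x,u_H),\qquad a=\partial_u^2F(x,u_H),\qquad A=a\Psi_V .$$
The potential $V$ is admissible if $\mathcal U$ is small. The operators $P$ and $G$ will refer to this $V$.

By the implicit function theorem, $H\mapsto u_H\in W^{4,p}$ is smooth. The resolvent identity gives $\Psi_{V'}-\Psi_V=G_{V'}((V-V')\Psi_V)$. By elliptic bootstrapping, $u_H,V,a,\Psi$ are therefore continuous in $H$, and smooth along lines, with values in $C^\infty(\Omega\cup\Gamma')$.

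A dot denotes the derivative in $H$ in a direction $h\in X$. With $v=Ph$,
$$\dot u_H=v,\qquad \dot V=-av,\qquad \dot\Psi=G(Av),\qquad (Ph')^{\displaystyle\cdot}=G(a\,v\,Ph').\tag{13}$$
Identities that are linear in $h$ extend to complex $h$.

### 4.2 Boundary layers

Let $\Sigma\subset\Gamma'$ be open. Use boundary normal coordinates $(y,t)$, where $t$ is the distance to $\partial\Omega$. Write $[g]_l$ for the coefficient of $t^l$ in the expansion of $g$ on $\Sigma$. The notation $g=O(t^m)$ means that $[g]_l=0$ on $\Sigma$ for $l<m$. We call $g$ *flat* if this holds for every $m$.

Fix $\sigma\in\{0,1\}$ and $y_*\in\Sigma$. Choose a cutoff $\chi\in C_c^\infty(\Sigma)$ equal to one near $y_*$, and a smooth real function $\rho(y)$ with $\rho(y_*)=0$ and $|d\rho|=1$ near $\operatorname{supp}\chi$. The *layer inputs* are
$$h_\tau=(\chi e^{i\tau\rho},0)\ \text{ if }\sigma=0,\qquad h_\tau=(0,-2\tau^2\chi e^{i\tau\rho})\ \text{ if }\sigma=1.$$

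A *layer of weight $m$* is a family with a complete asymptotic expansion, as $\tau\to\infty$,
$$g_\tau\sim\chi_0(t)\,e^{i\tau\rho-\tau t}\sum_{l\ge0}\tau^{-m-l}\varphi_l(y,\tau t).$$
Here $\chi_0$ is a cutoff equal to one near $0$. Each $\varphi_l(y,z)$ is a polynomial in $z$, with smooth coefficients supported in $\operatorname{supp}\chi$. Errors are measured in $C^\infty(\Omega\cup\Sigma)$ and in $L^\infty(\Omega)$. After multiplication by an $L^{p'}$ function, which happens at most once in any term below, $L^\infty$ is replaced by $L^{p'}$. The *profile* of the layer is the polynomial $\varphi=\varphi_0(y_*,\cdot)$, which may be zero.

Let $T=\partial_z^2-2\partial_z$, and define on polynomials
$$\mathcal J\varphi(z)=\int_0^z\!\int_0^\infty e^{-2z''}\varphi(z'+z'')\,dz''dz'.$$
Then $T\mathcal J\varphi=-\varphi$ and $\mathcal J\varphi(0)=0$. The operator $\mathcal J$ raises the degree by one and preserves nonnegativity on $[0,\infty)$.

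**Lemma 4.** *The family $Ph_\tau$ is a layer of weight $0$ with profile $z^\sigma$. Let $g_\tau$ be a layer of weight $m$ with profile $\varphi$.*

- *If $b$ is bounded or in $L^{p'}$, smooth on $\Omega\cup\Sigma$, and $O(t^l)$, then $bg_\tau$ has weight $m+l$ and profile $[b]_l(y_*)z^l\varphi$.*
- *The family $Gg_\tau$ has weight $m+4$ and profile $\mathcal J^2\varphi$. For $\ell=0,1$,*
$$N_\ell Gg_\tau(y_*)=(-\tfrac12)^\ell\,\tau^{-m-1-2\ell}\Big(\int_0^\infty z^\ell e^{-2z}\varphi\,dz+O(\tau^{-1})\Big).\tag{14}$$

*Proof.* The product rule is Taylor's formula in $t=z/\tau$.

Conjugating $\Delta$ by $e^{i\tau\rho-\tau t}$ gives $\tau^2T$ plus lower powers of $\tau$. Their coefficients are differential operators that preserve polynomials in $z$. For a polynomial $\varphi$, the equation $T^2\beta=\varphi$ has a unique polynomial solution with prescribed $\beta(0)$ and $T\beta(0)$. The solution with zero data is $\mathcal J^2\varphi$. The homogeneous solutions are spanned by $1$ and $z$, and $Tz=-2$.

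We can therefore solve the equation and both boundary conditions recursively to any order. The residual is an arbitrarily high power of $\tau^{-1}$, and (E) removes it. This is the construction of [FLLZ, §4].

The family $\Delta Gg_\tau$ has weight $m+2$ and profile $-\mathcal J\varphi$. Now (14) follows from $\partial_\nu=-\partial_t$ and
$$(\mathcal J\varphi)'(0)=\int_0^\infty e^{-2z}\varphi\,dz,\qquad(\mathcal J^2\varphi)'(0)=\tfrac12\int_0^\infty ze^{-2z}\varphi\,dz.\qquad∎$$

For any pair of objects indexed by $j=1,2$, write $\delta g=g_1-g_2$.

**Lemma 5.** *Let $V_1,V_2$ be admissible, and let $A_1,A_2\in L^{p'}(\Omega)\cap C^\infty(\Omega\cup\Sigma)$ with $A_1=O(t^\kappa)$. Put $v_j=P_jh$ and $w_j=G_j(A_jv_j)$.*

*(a) Suppose that, for one $\ell\in\{0,1\}$, we have $N_\ell\,\delta w=0$ on $\Sigma$ for all $h\in X_\sigma$. If $\delta V=O(t^r)$, then $\delta A=O(t^{\kappa+r+4})$. Moreover, for layer inputs, $\delta w$ is a layer of weight $\kappa+r+8$.*

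*(b) Suppose that this hypothesis holds for both $\ell=0$ and $\ell=1$, and that $[A_1]_\kappa$ has no zeros. Then $\delta V$ is flat.*

*Proof.* We have $\delta v=-G_2(\delta V\,v_1)$ and $G_1-G_2=-G_2\,\delta V\,G_1$. Hence
$$\delta w=G_2\big(\delta A\,v_2-A_1G_2(\delta V\,v_1)-\delta V\,G_1(A_1v_1)\big).$$
Use layer inputs at an arbitrary $y_*\in\Sigma$, and put $m=\kappa+r+4$. The last two terms in the bracket together have weight $m$ and profile $-[A_1]_\kappa[\delta V]_r\,E$, where
$$E=z^\kappa\mathcal J^2z^{r+\sigma}+z^r\mathcal J^2z^{\kappa+\sigma}.$$

If $\delta A=O(t^l)$ with $l<m$, the bracket has weight $l$ and profile $[\delta A]_lz^{l+\sigma}$. Then (14) forces $[\delta A]_l(y_*)=0$. Induction on $l$ proves (a).

For (b), suppose $\delta V=O(t^r)$. By (a) and (14),
$$\int_0^\infty z^\ell e^{-2z}\Big([\delta A]_mz^{m+\sigma}-[A_1]_\kappa[\delta V]_rE\Big)dz=0,\qquad\ell=0,1.$$
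The formula for $\mathcal J$ shows that $E$ has nonnegative coefficients and degree $m+\sigma-2$. The mean of $z$ for the weight $z^le^{-2z}$ is $(l+1)/2$. So the mean for $Ee^{-2z}$ is strictly smaller than the mean for $z^{m+\sigma}e^{-2z}$. The two equations are therefore independent, and $[\delta V]_r=0$. Induction on $r$ proves (b). ∎

## 5. Proof of Theorem A

Take $\sigma=1$ if $X=X_1$, and $\sigma=0$ otherwise. All directions $h$ will lie in $X_\sigma$ or its complexification. Differentiating the equality of the measurements and using (12), we get
$$N_\sigma\,\delta\Psi=0\ \text{ on }\Gamma',\qquad\text{for all }H\in\mathcal U.\tag{15}$$
Differentiating (15) and using (13), we see that the hypothesis of Lemma 5(a) holds with $\ell=\sigma$ and $w_j=\dot\Psi_j$.

Condition (N) is open. So we may assume that $y_0\ne x_0$. After shrinking $\mathcal U$, we may also assume that $\partial_u^2F_1$ has a nonzero Taylor series at $(y_0,u_{1,H}(y_0))$ for every $H\in\mathcal U$.

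Let $\mathcal W\subset\mathcal U$ be any nonempty open set. In Steps 1–3 we find $H\in\mathcal W$ for which $V_1=V_2$ in $\Omega$.

We start with $\Sigma=\Gamma'$ and shrink $\mathcal W$ and $\Sigma$ finitely many times. A family $g_H$ has *exact order $m$* if, for every $H\in\mathcal W$, we have $g_H=O(t^m)$ and $[g_H]_m$ has no zeros on $\Sigma$. If some $g_H$ is not flat, the family acquires an exact order after shrinking. To see this, take the least $m$ for which $[g_H]_m(y)\ne0$ at some $(H,y)$, and restrict to a neighbourhood of that point.

### Step 1. Orders of vanishing

We first show that $a_1$ is not flat for some $H\in\mathcal W$. Otherwise, $\partial_u^2F_1(x,u_{1,H}(x))$ has zero Taylor series at $y_0$ for all $H\in\mathcal W$. Differentiate in a direction $h$ with $h(y_0)\ne0$. The function $v_1$ has a nonzero Taylor series at $y_0$, and formal power series have no zero divisors. Hence $\partial_u^3F_1(x,u_{1,H}(x))$ has zero Taylor series at $y_0$ for all $H\in\mathcal W$. By induction the same holds for every higher $u$-derivative. This contradicts the choice of $\mathcal U$.

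The functions $\Psi_j$ are not flat on any patch. So we may assume that $a_1,\Psi_1,\Psi_2$ have exact orders. Let $\kappa$ be the exact order of $A_1$. Lemma 5(a) with $r=0$ gives
$$\delta A=O(t^{\kappa+4}).\tag{16}$$
Put $\alpha=[A_1]_\kappa=[A_2]_\kappa$. For layer inputs, Lemma 4 gives at $y_*$
$$[v_j]_\sigma=\tau^\sigma\big(1+O(\tau^{-1})\big),\qquad[\dot\Psi_j]_1=\tau^{-\kappa-3}\big(c_\kappa\alpha+O(\tau^{-1})\big),\tag{17}$$
where $c_m=\frac12\int_0^\infty z^{m+\sigma+1}e^{-2z}dz>0$.

By (17), $\psi_j:=[\Psi_j]_1$ is not identically zero on $\mathcal W\times\Sigma$. So each $\Psi_j$ has exact order $1$, and each $a_j$ has exact order $\kappa-1$.

Near $\Sigma$ define
$$\gamma=\Psi_2/\Psi_1,\qquad b_j=\partial_u^3F_j(x,u_{j,H})/a_j .$$
Then $\dot a_j=a_jb_jv_j$, and this is $O(t^{\kappa-1})$ for every $h$. By (17), $t^\sigma b_j$ is therefore smooth up to $\Sigma$. By (16), $\gamma=a_1/a_2+O(t^4)$. Logarithmic differentiation gives
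$$\dot\gamma/\gamma=b_1v_1-b_2v_2+O(t^4).\tag{18}$$

### Step 2. The difference $\delta V$ is flat for every $H\in\mathcal W$

Suppose not. After shrinking, $\delta V$ has an exact order $r$. Put $\omega=[\delta V]_r$. We note that
$$N_{1-\sigma}\,\delta\Psi\ \text{ is not identically zero on }\mathcal W\times\Sigma.\tag{19}$$
Indeed, otherwise we could differentiate in $H$ and apply Lemma 5(b), which would make $\delta V$ flat.

**The case $\sigma=0$.** Evaluate (18) at $t=0$ and $y=y_*$, with layer inputs. By (17),
$$\tau^{-\kappa-3}\Big(c_\kappa\alpha\big(\psi_2^{-1}-\psi_1^{-1}\big)+O(\tau^{-1})\Big)=[\delta b]_0 .$$
The right side does not depend on $\tau$, so it is zero. Hence $\psi_1=\psi_2$ for all $H$ and $y_*$. This contradicts (19).

**The case $\sigma=1$.** By (15), $\psi_1=\psi_2=:\psi$. Since $\Delta\,\delta\Psi=0$ on $\Sigma$, it follows that $\delta\Psi=O(t^3)$. Therefore
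$$\gamma=1+\gamma_2t^2+O(t^3),\qquad \gamma_2\psi=-[\delta\Psi]_3.\tag{20}$$
By (19), we may shrink so that $\gamma_2$ has no zeros. Put $\mathfrak a=\alpha/\psi=[a_1]_{\kappa-1}=[a_2]_{\kappa-1}$.

Since $\delta v=-G_2(\delta V\,v_1)$, Lemma 4 gives, for layer inputs,
$$[\delta v]_1=-\tau^{-r-3}\big(c_r\omega+O(\tau^{-1})\big)\quad\text{at }y_*.\tag{21}$$
From (17) and (21) we obtain the following rule, for numbers $\beta_1,\beta_2$ independent of $\tau$.

> **(∗)** If $\beta_1[v_1]_1-\beta_2[v_2]_1$ is bounded at $y_*$ as $\tau\to\infty$, then $\beta_1=\beta_2$. If it vanishes for all $\tau$, then $\beta_1=\beta_2=0$.

By (18) and (20),
$$b_1v_1-b_2v_2=\dot\gamma_2t^2+O(t^3).$$
Here $v_j=O(t)$ and $tb_j$ is smooth. Apply (∗) to the coefficient of $t^0$, and then to the coefficient of $t^1$. This gives $b_j=O(t)$. Consequently,
$$\dot\gamma_2=[b_1]_1[v_1]_1-[b_2]_1[v_2]_1 .$$

By Lemma 5(a), $\delta\dot\Psi$ is a layer of weight $\kappa+8$. Differentiating the second identity in (20) and using (17), we get
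$$\psi\dot\gamma_2=-\gamma_2\dot\psi+O(\tau^{-\kappa-5})=-\tau^{-\kappa-3}\big(c_\kappa\gamma_2\alpha+O(\tau^{-1})\big).\tag{22}$$
In particular $\dot\gamma_2$ is bounded. By (∗), $[b_1]_1=[b_2]_1=:\beta$, and so
$$\dot\gamma_2=\beta[\delta v]_1.\tag{23}$$
Comparing (21), (22) and (23), we find that $\beta\ne0$, that $r=\kappa$, and that
$$\beta\omega=\gamma_2\mathfrak a\quad\text{on }\mathcal W\times\Sigma.\tag{24}$$

We now differentiate (24), computing each factor in turn.

- Since $\dot a_1=a_1b_1v_1=O(t^{\kappa+1})$, we have $\dot{\mathfrak a}=0$.
- Since $r=\kappa$, (13) gives $\dot\omega=-[a_1v_1-a_2v_2]_\kappa=-\mathfrak a[\delta v]_1$.
- For all $H\in\mathcal W$, the function $\partial_u^3F_1(x,u_{1,H})$ is $O(t^\kappa)$, and its coefficient of $t^\kappa$ is $\mathfrak a\beta$. Differentiating and using (17), we get $\partial_u^4F_1(x,u_{1,H})=O(t^{\kappa-1})$. Hence $\dot\beta=e[v_1]_1$, where $e=[\partial_u^4F_1(x,u_{1,H})]_{\kappa-1}/\mathfrak a$ does not depend on $h$.

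Together with (23), the derivative of (24) reads
$$e\omega[v_1]_1=2\mathfrak a\beta\big([v_1]_1-[v_2]_1\big).$$
By (∗), $\mathfrak a\beta=0$. This is a contradiction, and Step 2 is complete.

### Step 3. Recovering the missing input

Differentiate the conclusion of Step 2. By (13), the function
$$a_1v_1-a_2v_2=a_1\,\delta v+\delta a\,v_2$$
is flat for all $h\in X_\sigma$ and $H\in\mathcal W$.

For layer inputs, $\delta v=-G_2(\delta V\,v_1)$ is a layer of every weight. If $\delta a=O(t^l)$, the coefficient of $t^{l+\sigma}$ above, together with (17), gives $[\delta a]_l=0$. So $\delta a$ is flat. Since $a_1$ has an exact order, it follows that
$$P_1h-P_2h\ \text{ is flat for all }h\in X_\sigma\text{ and }H\in\mathcal W.$$

Differentiate once more, in a direction $h'\in X_\sigma$, and put $v_j'=P_jh'$. By (13),
$$G_1(a_1v_1v_1')-G_2(a_2v_2v_2')\ \text{ is flat.}$$

Now let $k\in C_c^\infty(\Sigma)^2$ have two arbitrary components, and put $z_j=P_jk$. By (11),
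$$\int_\Omega a_1v_1v_1'z_1=\int_\Omega a_2v_2v_2'z_2 .$$
Apply (11) again, this time with $h'$ as the boundary datum. As $h'\in X_\sigma$ is arbitrary,
$$N_\sigma G_1(a_1z_1v_1)=N_\sigma G_2(a_2z_2v_2)\quad\text{on }\Sigma .$$

We apply Lemma 5(a) with $a_jz_j$ in place of $A_j$ and with every $r$. It shows that $a_1z_1-a_2z_2$ is flat. Since $\delta a$ is flat and $a_1$ has an exact order, $\delta z=-G_2(\delta V\,z_1)$ is flat. By (11),
$$\int_\Omega(V_1-V_2)\,P_1k\,P_2k'=0\qquad\text{for all }k,k'\in C_c^\infty(\Sigma)^2 .$$
Theorem B, applied on the patch $\Sigma$, gives $V_1=V_2$ in $\Omega$.

### Step 4. Conclusion

The initial open set $\mathcal W$ was arbitrary. So $V_1=V_2$ for a dense set of $H\in\mathcal U$, and by continuity for all $H\in\mathcal U$. Taking $H=0$ gives $q_1=q_2$.

By (13), the maps $H\mapsto u_{1,H}$ and $H\mapsto u_{2,H}$ now have the same derivative in every direction of $X$. Both vanish at $H=0$, so they coincide on the ball $\mathcal U$. Subtracting the two equations gives
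$$F_1(x,u_H(x))=F_2(x,u_H(x)).$$
This proves conclusions 1 and 2.

Finally, fix $0\ne h\in X$ and let $v=Ph$, computed at $H=0$. By (U), the open set $\Omega'=\{v\ne0\}$ is dense in $\Omega$. For $x\in\Omega'$, the map $(x',\epsilon)\mapsto(x',u_{\epsilon h}(x'))$ is a local diffeomorphism at $(x,0)$. Hence $F_1=F_2$ near $(x,0)$. The rest of conclusion 3 follows from continuity in $x$ and, where it is assumed, analyticity in $u$. ∎

## References

- **[ADN]** S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959).
- **[AJS]** D. Agrawal, R. S. Jaiswal, S. K. Sahoo, The linearized partial data Calderón problem for biharmonic operators, *Nonlinear Anal.* (2024).
- **[BC]** R. Beals, R. R. Coifman, Multidimensional inverse scatterings and nonlinear partial differential equations, *Proc. Sympos. Pure Math.* 43 (1985).
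- **[BLU]** L. Busch, T. Liimatainen, G. Uhlmann, Density of products of solutions and the linearized Calderón problem in an analytic background, arXiv:2610.19288.
- **[DKSU]** D. Dos Santos Ferreira, C. Kenig, J. Sjöstrand, G. Uhlmann, On the linearized local Calderón problem, *Math. Res. Lett.* 16 (2009).
- **[FLLZ]** S.-R. Fu, L. Li, H. Liu, Z. Zhang, Single-point determination of a potential and a nonlinearity in a semilinear biharmonic equation, arXiv:2611.12551.
- **[I]** V. Isakov, On uniqueness in inverse problems for semilinear parabolic equations, *Arch. Rational Mech. Anal.* 124 (1993).
- **[IUY]** O. Imanuvilov, G. Uhlmann, M. Yamamoto, The Calderón problem with partial data in two dimensions, *J. Amer. Math. Soc.* 23 (2010).
- **[IY]** O. Imanuvilov, M. Yamamoto, Inverse problem by Cauchy data on arbitrary subboundary for system of elliptic equations, *Inverse Problems* 28 (2012), 095015.
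- **[KLU]** K. Krupchyk, M. Lassas, G. Uhlmann, Determining a first order perturbation of the biharmonic operator by partial boundary measurements, *J. Funct. Anal.* 262 (2012).
- **[LLR]** J. Le Rousseau, G. Lebeau, L. Robbiano, *Elliptic Carleman Estimates and Applications to Stabilization and Controllability*, Vol. I, Birkhäuser, 2022.
- **[NA]** A. Nachman, M. Ablowitz, A multidimensional inverse-scattering method, *Stud. Appl. Math.* 71 (1984).
- **[OAI]** OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint, September 2026, github.com/openai/math.
- **[ST]** M. Salo, L. Tzou, Inverse problems for semilinear elliptic PDE with measurements at a single point, arXiv:2202.05290.
- **[SU]** J. Sjöstrand, G. Uhlmann, Local analytic regularity in the linearized Calderón problem, *Anal. PDE* 9 (2016).
- **[UW]** G. Uhlmann, Y. Wang, The partial data Calderón problem in dimension three, arXiv:2606.10247.
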